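# Uniformly convex spaces without uncountable equilateral sets in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodulin-Nadzieja, Marsy and Ryduchowski proved that the combinatorial Banach space of a Suslin tree has no uncountable equilateral set. We obtain this phenomenon with no set-theoretic hypothesis, in spaces with a 1-unconditional basis that are uniformly convex, or isomorphic to $\ell_2(\omega_1)$, or isomorphic to $c_0(\omega_1)$. In the first two cases we determine the optimal constants. This answers three questions of Koszmider and Ryduchowski and two questions of Koszmider.

## 1. Introduction

All spaces are real. A set is *equilateral* if all distances between its distinct points are equal. Write $\operatorname{sep}Y$ for the infimum of the distances between distinct points of $Y$. For a nonseparable Banach space $X$ put

$$\Lambda(X)=\inf\Big\{\frac{\operatorname{diam}Y}{\operatorname{sep}Y}:\ Y\subseteq X\text{ uncountable and bounded},\ \operatorname{sep}Y>0\Big\}.$$

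Riesz's lemma gives $1\le\Lambda(X)\le2$. If $\Lambda(X)>1$, then no uncountable subset of $X$ is even approximately equilateral, and $X$ is *hyperlateral* in the sense of [K3].

### Previous results

- Borodulin-Nadzieja, Marsy and Ryduchowski [BMR, Theorem 9.12] proved that the space generated by the finite chains of a Suslin tree has no uncountable equilateral set. Under $\mathsf{MA}+\neg\mathsf{CH}$, every combinatorial space on $\omega_1$ has such a set [BMR, Proposition 9.14].
- Koszmider and Ryduchowski [KR] renormed $\ell_2(\omega_1)$ to have no uncountable equilateral set, assuming a nonmeager set of reals of size $\omega_1$.
- The first consistent nonseparable space without uncountable equilateral sets is due to Koszmider [K1]. ZFC examples were found by Koszmider [K2] and Koszmider–Wark [KW]. These are not weakly Lindelöf determined (WLD), hence not reflexive.
- Nonseparable hyperlateral spaces were known only under additional hypotheses such as CH [K3].

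Question 27 of [KR] asks for ZFC examples without uncountable equilateral sets among: (2) nonseparable reflexive, or at least WLD, spaces; (3) renormings of $\ell_2(\omega_1)$; (5) renormings of $c_0(\omega_1)$. Question (E′) of [K3] asks for a nonseparable hyperlateral space in ZFC. Question (S′) of [K3] asks whether it is consistent that all spaces of density $\omega_1$ have "almost dichotomous" spheres. That property implies $\Lambda=1$, as shown there.

### New results

The following are theorems of ZFC.

**Theorem 1.** For every $\varepsilon>0$ there is a uniformly convex Banach space $X$ with a 1-unconditional basis of size $\omega_1$ such that $\Lambda(X)>2-\varepsilon$.

This is optimal for reflexive spaces. The sphere of every nonseparable reflexive space contains an uncountable $(1+\delta)$-separated set for some $\delta>0$ [HKR], so such a space has $\Lambda<2$.

**Theorem 2.** Let $1<p<\infty$, $1/p+1/q=1$ and $K_p=2^{\min(1/p,1/q)}$. The set of values of $\Lambda$ on equivalent renormings of $\ell_p(\omega_1)$ is exactly $[1,K_p]$. Each value is attained by a 1-unconditional norm.

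In particular, $\ell_2(\omega_1)$ has an equivalent norm in which every uncountable 1-separated set has diameter at least $\sqrt2$, and $\sqrt2$ is best possible.

Call a basis $(e_\alpha)_{\alpha<\omega_1}$ *spreading* if, for $\alpha_1<\dots<\alpha_n$, the norm of $\sum t_ie_{\alpha_i}$ depends only on $(t_1,\dots,t_n)$.

**Theorem 3.** Let $X$ have a normalized, 1-unconditional, spreading basis $(e_\alpha)_{\alpha<\omega_1}$; for example, $X=c_0(\omega_1)$. For every $\varepsilon>0$ there is a 1-unconditional norm $N$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$ that admits no uncountable equilateral set.

Thus Questions 27(2), (3), (5) and (E′) have positive answers, and (S′) has a negative answer.

By the result under Martin's axiom quoted above, the hypothesis in [BMR] can be removed only by leaving the class of combinatorial spaces. The space in Theorem 1 is interpolated from countably many combinatorial spaces. Theorem 3 shows that an arbitrarily small perturbation of a single one already suffices. I do not know whether the exact value $\Lambda=2$ is attained in ZFC by a nonreflexive space.

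The use of strong colorings to define norms goes back to Shelah and Steprāns [SS]. The obstacle in ZFC is that no single coloring can be guaranteed to be constant on products of finite sets of all sizes. We avoid it in two ways. In Section 3, the coloring that acts on a coordinate changes slowly with the weight of that coordinate. In Sections 4 and 5, the norm reads only the colors of mutual nearest neighbors.

## 2. A standard reduction

For a finite $a\subseteq\omega_1$, let $a(i)$ be its $i$-th element. Write $a<b$ if every element of $a$ is below every element of $b$.

A *block family* is an uncountable set of nonzero vectors in $c_{00}(\omega_1)$ that have pairwise disjoint supports and the same sequence of nonzero coefficients.

**Lemma 2.1.** Let $X$ be a completion of $c_{00}(\omega_1)$. If $\operatorname{diam}V\ge K\operatorname{sep}V$ for every block family $V$, then $\Lambda(X)\ge K$.

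*Proof.* Let $Y$ be uncountable and let $0<2\rho<\operatorname{sep}Y$. Approximate each point of $Y$ within $\rho$ by a finitely supported rational vector. Uncountably many of these vectors have supports forming a $\Delta$-system, agree on its root, and have the same coefficient sequence off the root. Subtracting the common part gives a block family $V$. Hence
$$\operatorname{diam}Y+2\rho\ge\operatorname{diam}V\ge K\operatorname{sep}V\ge K(\operatorname{sep}Y-2\rho).$$
Let $\rho\to0$. ∎

## 3. Proof of Theorem 1

### 3.1. A sequence of colorings

We use the following theorem of Moore [Mo, Lemma 4.1 of the arXiv version].

> There is $\operatorname{osc}:[\omega_1]^2\to\omega$ with the following property. For every uncountable pairwise disjoint $\mathcal A\subseteq[\omega_1]^l$ and every $M<\omega$ there are $a,b_0,\dots,b_M\in\mathcal A$ such that, for all $m\le M$ and $i,j<l$, we have $a<b_m$ and
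> $$\operatorname{osc}(a(i),b_m(j))=\operatorname{osc}(a(i),b_0(j))+m.$$

Peng and Wu [PW] obtained ZFC colorings that control products of sets of any fixed finite size. We need a simultaneous version.

**Lemma 3.1.** Given positive integers $(N_k)_{k\ge0}$, there are colorings $c_k:[\omega_1]^2\to\{0,1\}$ with the following property. Let $(a^\xi)$ be an uncountable family of pairwise disjoint nonempty finite sets. Let $n<\omega$, and for $k\le n$ let $a_k^\xi\subseteq a^\xi$ satisfy $|a_k^\xi|\le N_k$. Then for each $\iota\in\{0,1\}$ there are $\xi\ne\zeta$ such that
$$c_k(\alpha,\beta)=\iota\qquad\text{for all }k\le n,\ \alpha\in a_k^\xi,\ \beta\in a_k^\zeta .$$

*Proof.* Fix $k$, put $L=N_k^2$, and color $\mathbb Z/P\mathbb Z$ with two colors uniformly at random. A nonempty set $D$ with $|D|\le L$ has at least $P/L^2$ pairwise disjoint translates, since $|D-D|\le L^2$. So the probability that some such $D$ lacks a monochromatic translate in one of the two colors is at most
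$$2(P+1)^L(1-2^{-L})^{P/L^2}.$$
This tends to $0$ as $P\to\infty$. We can therefore choose distinct primes $P_k$ and maps $\chi_k:\mathbb Z/P_k\mathbb Z\to\{0,1\}$ such that every set of at most $N_k^2$ residues has a monochromatic translate of each color. Put $c_k=\chi_k(\operatorname{osc}\bmod P_k)$.

Given the family, thin it so that $|a^\xi|$ is constant and $a^\xi_k$ occupies a fixed set $I_k$ of positions in $a^\xi$. Apply Moore's theorem with $M=P_0\cdots P_n$. Let $D_k$ be the set of residues modulo $P_k$ of $\operatorname{osc}(a(i),b_0(j))$ for $i,j\in I_k$. By the Chinese remainder theorem there is $m<M$ with $\chi_k\equiv\iota$ on $D_k+m$ for all $k\le n$. The pair $a,b_m$ works. ∎

### 3.2. A concave mean with slowly varying exponents

Fix $0<\eta<1/10$. Put $\theta=1-2\eta$, $\sigma=\eta^2/12$, and
$$\ell(u)=\log\frac{e}{\eta u}>1\qquad(0<u\le1).$$
In this subsection a prime denotes the operator $u\,d/du$, so $\ell'=-1$.

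Take a smooth $\varphi\ge0$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\varphi(s-k)^2=1$ for all $s$. For a small $\delta>0$ and $k\ge0$ define
$$\varphi_k(u)=\varphi(\delta\log\ell(u)-k),\qquad w_k=\varphi_k^2 .$$
Then $\sum_{k\ge0}w_k=1$. At each $u$, at most two indices $k$ give a nonzero value or derivative of $\varphi_k$. Moreover $\varphi_k'$ and $\varphi_k''$ are $O(\delta/\ell)$, uniformly in $k$ and $u$. So we can fix $\delta$ such that
$$\ell\sum_k|w_k'|\le\sigma,\qquad \ell\sum_k|w_k''|\le\sigma,\qquad\sum_k(\varphi_k')^2\le\sigma^2. \tag{1}$$
On each interval $[u_0,1]$ with $u_0>0$, all but finitely many $w_k$ vanish. Choose positive integers $N_k$ such that $w_k=0$ on $(0,1/N_k]$.

For $0<u\le1$ and $z=(z_k)_{k\ge0}\in[0,1]^\omega$, define
$$\Phi(u,z)=u^\eta\prod_{k\ge0}(z_k+\eta u)^{\theta w_k(u)},\qquad\Phi(0,z)=0 .$$
Near any point with $u>0$, this is a smooth function of finitely many variables. Since $0\le\Phi\le2u^\eta$, it is continuous on $[0,1]\times[0,1]^\omega$.

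**Lemma 3.2.** The function $\Phi$ is concave and nondecreasing in each variable. For $u>0$ and $0<\tau\le1$,
$$u\,\partial_u\Phi+\sum_kz_k\,\partial_{z_k}\Phi\ge(1-2\eta)\Phi, \tag{2}$$
$$\Phi(\tau u,z)\le\tau^{\eta/2}\Phi(u,z),\qquad\Phi(\tau u,\tau z)\ge\tau^{1-\eta/2}\Phi(u,z). \tag{3}$$

*Proof.* Put $y_k=z_k+\eta u$. Then $\eta u\le y_k\le2$, so $|\log y_k|\le\ell(u)$. Let
$$\beta=\eta+\theta\sum_kw_k'\log y_k .$$
By (1), $|\beta-\eta|\le\sigma$. Hence
$$\beta\ge\eta/2,\qquad1-2\eta\le\beta+\theta\le1-\eta/2 .$$

Let a dot denote differentiation along a straight line in the region $u>0$. Put $h=\dot u/u$ and $h_k=\dot y_k/y_k$. For $\psi=\log\Phi$ we have
$$\dot\psi=\beta h+\theta\sum_kw_kh_k . \tag{4}$$
This proves monotonicity. It also shows that $u\,\partial_u\psi\ge\eta/2$, and that $\dot\psi=\beta+\theta$ in the radial direction, where $h=h_k=1$. These facts give (2) and, after integration, (3).

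For concavity, put $H=\sum_kw_kh_k^2$ and $Q=\beta h^2+\theta H$. Note that $Q\ge\frac\eta2(h^2+H)$. Since $\dot h=-h^2$ and $\dot h_k=-h_k^2$, differentiating (4) gives
$$\ddot\psi=-Q+R,\qquad R=\theta h^2\sum_kw_k''\log y_k+2\theta h\sum_kw_k'h_k .$$
Using $w_k'=2\varphi_k\varphi_k'$, (1) and Cauchy–Schwarz,
$$|R|\le\sigma h^2+4\sigma|h|\sqrt H\le3\sigma(h^2+H)\le\tfrac\eta2Q .$$
Cauchy–Schwarz applied to (4) gives $\dot\psi^2\le(\beta+\theta)Q\le(1-\frac\eta2)Q$. Therefore $\ddot\Phi/\Phi=\ddot\psi+\dot\psi^2\le0$. Concavity extends to $u=0$ by continuity. ∎

### 3.3. The space

The construction is a variant of the Calderón–Lozanovskii product. Take the colorings $c_k$ of Lemma 3.1 for the integers $N_k$ chosen above. They define combinatorial norms
$$\|x\|_{(k)}=\sup\Big\{\sum_{\alpha\in F}|x(\alpha)|:\ F\text{ finite},\ c_k\equiv1\text{ on }[F]^2\Big\},$$
which lie between the supremum norm and the $\ell_1$ norm.

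Let $C$ be the convex set of all sequences $\mathbf p=(u,z_0,z_1,\dots)$ of nonnegative vectors on $\omega_1$, supported in a common finite set, such that $\|u\|_1\le1$ and $\|z_k\|_{(k)}\le1$ for all $k$. Define the vector $\Phi(\mathbf p)$ coordinatewise, and put
$$B=\{x\in c_{00}(\omega_1):\ |x|\le\Phi(\mathbf p)\text{ for some }\mathbf p\in C\}.$$
Call such a $\mathbf p$ a *witness* for $x$. Its restriction to $\operatorname{supp}x$ is again a witness, and we always use witnesses supported there.

The set $B$ is convex by Lemma 3.2. It is solid, absorbing, and bounded in the supremum norm. For finite $a$, the set $B\cap\mathbb R^a$ is closed, because $\Phi$ is continuous and the elements of $C$ supported in $a$ form a compact set. So $B$ is the closed unit ball of a 1-unconditional norm $\|\cdot\|$ on $c_{00}(\omega_1)$. Let $X$ be the completion.

**Proposition 3.3.** Let $(x^\xi)$ be an uncountable family of disjointly and finitely supported unit vectors of $X$.

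(a) There are $\xi\ne\zeta$ with $\|x^\xi-x^\zeta\|\le e^{3\eta}$.

(b) There are $\xi\ne\zeta$ with $\|x^\xi-x^\zeta\|\ge2/(1+3\eta)$.

*Proof.* Let $a^\xi=\operatorname{supp}x^\xi$, and let $\mathbf p^\xi=(u^\xi,z_0^\xi,z_1^\xi,\dots)$ be a witness for $x^\xi$. Then $u^\xi>0$ on $a^\xi$. After thinning, there is $u_0>0$ with $u^\xi\ge2u_0$ on $a^\xi$ for all $\xi$. Fix $n$ such that $w_k=0$ on $[u_0,1]$ for $k>n$. For $0\le k\le n$ put
$$a_k^\xi=\{\alpha:u^\xi(\alpha)>1/N_k\}.$$
Since $\|u^\xi\|_1\le1$, we have $|a_k^\xi|\le N_k$.

**(a)** Choose $\xi,\zeta$ by Lemma 3.1 with $\iota=0$. Put $u=u^\xi+u^\zeta$, $z_k=z_k^\xi+z_k^\zeta$ and $y_k=z_k+\eta u$. Define
$$\tilde z_k=\frac{y_k}{1+\eta}\,1_{a_k^\xi\cup a_k^\zeta}\quad(k\le n),\qquad\tilde z_k=0\quad(k>n).$$
For $k\le n$, a set on which $c_k\equiv1$ cannot meet both $a_k^\xi$ and $a_k^\zeta$. Hence $\|\tilde z_k\|_{(k)}\le1$, and so $(u/2,\tilde z)\in C$.

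Fix a coordinate in $a^\xi\cup a^\zeta$ and evaluate all vectors there. If $w_k(u/2)\ne0$, then $k\le n$ and $u>1/N_k$, so $\tilde z_k=y_k/(1+\eta)$. Since $\ell$ is decreasing, (1) gives
$$\sum_k|w_k(u/2)-w_k(u)|\le\sigma/\ell(u).$$
Using $|\log y_k|\le\ell(u)$, we obtain
$$
\begin{aligned}
\log\Phi(u/2,\tilde z)&\ge\eta\log(u/2)-\log(1+\eta)+\theta\sum_kw_k(u/2)\log y_k\\
&\ge\log\Phi(u,z)-\eta\log2-\eta-\sigma\\
&\ge\log\Phi(u,z)-3\eta .
\end{aligned}
$$
Thus $|x^\xi-x^\zeta|\le e^{3\eta}\Phi(u/2,\tilde z)$, which proves (a).

**(b)** To treat $u$ together with the other variables, write $z_{-1}=u$, $\|\cdot\|_{(-1)}=\|\cdot\|_1$ and $a^\xi_{-1}=a^\xi$. In the rest of the proof, $k$ runs over $-1,\dots,n$.

Choose a norm-one functional $f^\xi\ge0$, supported in $a^\xi$, with $\langle f^\xi,|x^\xi|\rangle=1$. The concave function
$$G^\xi(\mathbf p)=\langle f^\xi,\Phi(\mathbf p)\rangle$$
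is at most $1$ on $C$ and equals $1$ at $\mathbf p^\xi$. Near $\mathbf p^\xi$ it depends only on $z_{-1},\dots,z_n$.

Let $g_k^\xi\ge0$ be its gradient at $\mathbf p^\xi$ with respect to $z_k$, and put $\lambda_k^\xi=\langle g_k^\xi,z_k^\xi\rangle$. The vector $g_k^\xi$ is supported in $a_k^\xi$, because $\partial_{z_k}\Phi=\theta w_k(u)\Phi/(z_k+\eta u)$ for $k\ge0$.

The constraints defining $C$ involve each $z_k$ separately. Varying one $z_k$ at the maximum point $\mathbf p^\xi$ therefore gives
$$\langle g_k^\xi,v\rangle\le\lambda_k^\xi\|v\|_{(k)}\qquad\text{for all }v\ge0\text{ in }c_{00}(\omega_1). \tag{5}$$
By (2), $\sum_k\lambda_k^\xi\ge1-2\eta$.

Thin the family so that $\sum_k|\lambda_k^\xi-\lambda_k^\zeta|\le\eta$ for all $\xi,\zeta$. Then choose $\xi,\zeta$ by Lemma 3.1 with $\iota=1$. For every $k$ and $v$,
$$\|v1_{a_k^\xi}\|_{(k)}+\|v1_{a_k^\zeta}\|_{(k)}\le\|v\|_{(k)} .$$
Together with (5), this shows that every $\mathbf p=(z_{-1},z_0,\dots)\in C$ satisfies
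$$\langle g_k^\xi+g_k^\zeta,z_k\rangle\le\max(\lambda_k^\xi,\lambda_k^\zeta).$$
A concave function lies below its tangent planes, so
$$
\begin{aligned}
G^\xi(\mathbf p)+G^\zeta(\mathbf p)&\le2+\sum_k\big(\langle g_k^\xi+g_k^\zeta,z_k\rangle-\lambda_k^\xi-\lambda_k^\zeta\big)\\
&\le2-\sum_k\min(\lambda_k^\xi,\lambda_k^\zeta)\le1+3\eta .
\end{aligned}
$$
Hence $\|f^\xi+f^\zeta\|\le1+3\eta$. This functional takes the value $2$ at $|x^\xi-x^\zeta|$, which proves (b). ∎

*Proof of Theorem 1.* Let $V$ be a block family. There is $r>0$ such that every neighborhood of $r$ contains $\|v\|$ for uncountably many $v\in V$. Normalize these vectors, apply Proposition 3.3, and shrink the neighborhood. This gives
$$\operatorname{sep}V\le e^{3\eta}r,\qquad\operatorname{diam}V\ge\frac{2r}{1+3\eta}.$$
By Lemma 2.1, $\Lambda(X)\ge2e^{-6\eta}$, which exceeds $2-\varepsilon$ for small $\eta$.

It remains to obtain uniform convexity. Let $x_1,\dots,x_m\in c_{00}(\omega_1)$ be disjointly supported.

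- Suppose each $x_j$ has a witness $\mathbf p_j$. Then $\frac1m\sum_j\mathbf p_j\in C$, and (3) gives $\|\sum_jx_j\|\le m^{1-\eta/2}$.
- Suppose $\sum_jx_j$ has a witness $(u,z)$. For some $j$, the set $a=\operatorname{supp}x_j$ satisfies $\|u1_a\|_1\le1/m$. Then $(mu1_a,z)\in C$, and (3) gives $\|x_j\|\le m^{-\eta/2}$.

By homogeneity and approximation, any $m$ disjoint unit vectors of $X$ satisfy
$$m^{\eta/2}\le\Big\|\sum_{j=1}^m x_j\Big\|\le m^{1-\eta/2}.$$
So $X$ contains neither the spaces $\ell_1^m$ nor the spaces $\ell_\infty^m$ uniformly on disjoint vectors. Every Banach lattice with this property has an equivalent uniformly convex lattice norm $\|\cdot\|_*$ [LT, Theorems 1.f.12, 1.f.7 and 1.f.1].

For $t>0$, the norm $(\|\cdot\|^2+t\|\cdot\|_*^2)^{1/2}$ is uniformly convex and 1-unconditional. Its ratio to $\|\cdot\|$ tends to $1$ uniformly as $t\to0$. So for small $t$ it still has $\Lambda>2-\varepsilon$. ∎

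## 4. Nearest neighbors and the proof of Theorem 2

Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\omega_1$. For $\alpha\ne\beta$, let $\Delta(\alpha,\beta)$ be the first position at which $r_\alpha$ and $r_\beta$ differ. Then
$$\Delta(\alpha,\beta)>\Delta(\alpha,\gamma)\quad\Longrightarrow\quad\Delta(\beta,\gamma)=\Delta(\alpha,\gamma). \tag{6}$$

The next lemma is a form of Todorcevic's square-bracket theorem [T]; see also [V] and the "partitions of the second kind" in [AT]. We include a proof for completeness.

**Lemma 4.1.** There is $c:[\omega_1]^2\to\{0,1\}$ with the following property. For every uncountable pairwise disjoint $\mathcal A\subseteq[\omega_1]^l$ there are an integer $m_0$ and an uncountable $\mathcal B\subseteq\mathcal A$, linearly ordered by $<$, such that:

(a) For $a<b$ in $\mathcal B$ and $i\ne j$,
$$\Delta(a(i),a(j))=\Delta(a(i),b(j))<m_0\le\Delta(a(i),b(i)).$$

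(b) For $i\ne j$, the values $\Delta(a(i),a(j))$ and $c(a(i),a(j))$ do not depend on $a\in\mathcal B$. The value $c(a(i),b(j))$ does not depend on the pair $a<b$ in $\mathcal B$.

(c) For each $\iota\in\{0,1\}$ there are $a<b$ in $\mathcal B$ with $c(a(i),b(i))=\iota$ for all $i$.

*Proof.* For each $\beta$, write $\beta+1$ as an increasing union of finite sets $F_n(\beta)$, each containing $\beta$. Choose $g:\omega_1\to\{0,1\}$ with both fibers stationary. For $\alpha<\beta$ put
$$c(\alpha,\beta)=g\big(\min(F_{\Delta(\alpha,\beta)}(\beta)\setminus\alpha)\big).$$

Thin $\mathcal A$ so that, for some $m_0$, the restrictions $r_{a(i)}|m_0$ are distinct for distinct $i$ and independent of $a$. This gives (a) and the assertion about $\Delta$ in (b).

Put $K(a)=\bigcup_iF_{m_0}(a(i))$. Thin further so that these sets form a $\Delta$-system with root $R$, each $a$ is disjoint from $R$, and the family is linearly ordered by $<$, with
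$$R<K(a)\setminus R<K(b)\setminus R\qquad\text{whenever }a<b .$$
For $i\ne j$ and $a<b$ we then have
$$c(a(i),b(j))=g\big(\min(F_{\Delta(b(i),b(j))}(b(j))\setminus R)\big),$$
which does not depend on $a$. One more thinning gives (b).

Call $(r_{a(i)}|n)_{i<l}$ the *$n$-type* of $a$. Discard countably many members so that every type that occurs does so uncountably often. Let $\mathcal B$ be the remaining family.

For (c), note that club many limit ordinals $\delta$ have the following property: for every $\gamma<\delta$, every type occurring in $\mathcal B$ is realized by a member of $\mathcal B$ contained in $(\gamma,\delta)$. Choose such a $\delta$ with $g(\delta)=\iota$. Choose $b\in\mathcal B$ above $\delta$, and $n$ with $\delta\in F_n(b(i))$ for all $i$.

Take $b'\ne b$ in $\mathcal B$ with the same $n$-type as $b$. Put $n_i=\Delta(b'(i),b(i))\ge n$, and fix $n'>\max_in_i$. There is $a\in\mathcal B$ with the $n'$-type of $b'$ that lies below $\delta$ and above the finite set $\delta\cap\bigcup_iF_{n'}(b(i))$. Then $\Delta(a(i),b(i))=n_i$ and $\min(F_{n_i}(b(i))\setminus a(i))=\delta$ for all $i$. So $c(a(i),b(i))=\iota$. ∎

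Fix this $c$. An *$\iota$-pairing* of a finite set $G$ is a partition of $G$ into pairs $\{\alpha,\beta\}$ such that
$$c(\alpha,\beta)=\iota\qquad\text{and}\qquad\Delta(\alpha,\beta)>\Delta(\alpha,\gamma)\ \text{ for all }\gamma\in G\setminus\{\alpha,\beta\}.$$
By (6), the condition is symmetric in $\alpha$ and $\beta$. The partner of a point is its unique nearest neighbor in $G$, so no nonempty set has both a 0-pairing and a 1-pairing.

A finitely supported vector $x$ is *$\iota$-paired* if its support has an $\iota$-pairing and $|x|$ is constant on each pair. Lemma 4.1(a) and (c) give:

$(*)$ For every block family $V$ and each $\iota$, there are distinct $v,v'\in V$ such that $v-v'$ is $\iota$-paired.

The key estimate is independent of the sizes of the supports.

**Lemma 4.2.** If $x$ is 0-paired and $f$ is 1-paired, then
$$\langle|f|,|x|\rangle\le K_p^{-1}\|x\|_p\|f\|_q .$$

*Proof.* Let $S=\operatorname{supp}x$ and $T=\operatorname{supp}f$. Let $U$ be the set of points of $S\cap T$ whose $S$-partner lies in $T$, and put $W=(S\cap T)\setminus U$.

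Let $\beta\in U$ have $S$-partner $\alpha$ and $T$-partner $\gamma$. The two pairs have different colors, so $\alpha\ne\gamma$. Since $\alpha\in T$, we have $\Delta(\beta,\gamma)>\Delta(\beta,\alpha)$. As $\alpha$ is the nearest neighbor of $\beta$ in $S$, it follows that $\gamma\notin S$.

Let $U'$ consist of $U$ and its $T$-partners. Let $W'$ consist of $W$ and its $S$-partners. The added points lie outside $S\cap T$. Therefore $U\cap W'=U'\cap W=\emptyset$, and
$$\|f1_U\|_q=2^{-1/q}\|f1_{U'}\|_q,\qquad\|x1_W\|_p=2^{-1/p}\|x1_{W'}\|_p .$$
Two applications of Hölder's inequality give
$$\langle|f|,|x|\rangle\le K_p^{-1}\big(\|x1_U\|_p\|f1_{U'}\|_q+\|x1_{W'}\|_p\|f1_W\|_q\big)\le K_p^{-1}\|x\|_p\|f\|_q .\qquad∎$$

*Proof of Theorem 2.* **Every $K\in[1,K_p]$ is attained.** Define
$$N(x)=\max\Big\{\|x\|_p,\ K\sup\{\langle|f|,|x|\rangle:\ f\text{ is 1-paired},\ \|f\|_q\le1\}\Big\}.$$
This is a 1-unconditional norm with $\|x\|_p\le N(x)\le K\|x\|_p$.

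If $x$ is 0-paired, Lemma 4.2 gives $N(x)=\|x\|_p$. If $x$ is 1-paired, then so is $|x|^{p-1}$, and hence $N(x)=K\|x\|_p$.

A block family is equilateral for $\|\cdot\|_p$. By $(*)$, its ratio of diameter to separation for $N$ is therefore exactly $K$. Lemma 2.1 now gives $\Lambda=K$.

**No larger value occurs.** The argument is in the spirit of James's non-distortion theorem. Let $N$ be any equivalent norm. Consider the infimum and the supremum of $N$ over the finitely supported $\ell_p$-unit vectors supported above $\gamma$. These are monotone real functions of $\gamma<\omega_1$. So they are constant from some $\gamma_0$ on, with values $0<m\le M$. Fix $0<\rho<M$.

First choose $\omega_1$ disjointly supported vectors of this kind above $\gamma_0$ with $N<m+\rho$. Their mutual distances lie in $[2^{1/p}m,\,2(m+\rho)]$. Letting $\rho\to0$ gives $\Lambda\le2^{1/q}$.

Next choose recursively such vectors $x_\xi$ above $\gamma_0$ with $N(x_\xi)>M-\rho$, together with $N$-norming functionals $f_\xi$. Each $f_\xi\in\ell_q(\omega_1)$ has countable support. So we can take $x_\zeta$ supported above the supports of all earlier $x_\xi$ and $f_\xi$. For $\xi<\zeta$,
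$$M-\rho\le f_\xi(x_\xi-x_\zeta)\le N(x_\xi-x_\zeta)\le2^{1/p}M .$$
Letting $\rho\to0$ gives $\Lambda\le2^{1/p}$. ∎

The last argument, with $p=\infty$, shows that every renorming of $c_0(\omega_1)$ has $\Lambda=1$. So Theorem 3 cannot be strengthened to $\Lambda>1$, and it needs a different proof.

## 5. Proof of Theorem 3

For a finite set $G$ and $m\ge1$, let $W_m(G)=1+1/m$ if $G$ has a 1-pairing, and $W_m(G)=1$ otherwise. Define
$$p_{k,m}(x)=\sup_{|G|\le2k}\frac{W_m(G)}{2k}\sum_{\alpha\in G}|x(\alpha)|,\qquad N(x)=\|x\|+\frac\varepsilon2\sum_{k,m\ge1}2^{-k-m}p_{k,m}(x).$$
Since $p_{k,m}(x)\le2\|x\|_\infty\le2\|x\|$, the function $N$ is a 1-unconditional norm with the required bounds.

Call $\alpha$ *good* if for every $n$ there is $\beta\ne\alpha$ with $\Delta(\alpha,\beta)\ge n$ and $c(\alpha,\beta)=1$. All but countably many $\alpha$ are good. Otherwise uncountably many would fail for the same $n$ and have the same $r_\alpha|n$, contradicting Lemma 4.1(c) for singletons.

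Suppose, for a contradiction, that $N(x_\xi-x_\zeta)=1$ for all $\xi<\zeta<\omega_1$.

**Step 1: fixing the largest coordinates.** Write $x_\xi=y_\xi+z_\xi$, where $y_\xi=x_\xi1_{[0,\xi)}$. We first note:

$(**)$ For every $\rho>0$, every stationary set of limit ordinals has a stationary subset on which $N(y_\xi-y_\zeta)<\rho$.

Indeed, approximate $y_\xi$ within less than $\rho/2$ by a finitely supported rational vector supported below $\xi$. By Fodor's lemma, the supports have a common countable bound on a stationary set. Only countably many approximants then remain, so one of them occurs stationarily often.

By $(**)$, the set of $\xi$ with $z_\xi=0$ is nonstationary. Each $z_\xi$ belongs to $c_0(\omega_1)$, so a nonzero $z_\xi$ has a gap below its largest modulus. Hence there are a stationary set $S$ of limit ordinals, an integer $k\ge1$ and rationals $0<s_1<s_2<s_3$ such that every $z_\xi$ with $\xi\in S$ satisfies:

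(P) Exactly $k$ coordinates have modulus in $(s_2,s_3)$, and all others have modulus below $s_1$.

We may assume that all ordinals from $\min S$ on are good. Fix
$$m\ge\frac{2ks_3}{s_2-s_1},\qquad\kappa=\frac\varepsilon2\,2^{-k-m}\,\frac{s_2}{m},\qquad0<\rho<\kappa/6 .$$

**Step 2: two pairs to compare.** Shrink $S$ by $(**)$ for this $\rho$. For $\xi\in S$ choose a finitely supported rational vector $v_\xi$ that satisfies (P), with $\operatorname{supp}v_\xi\subseteq\operatorname{supp}z_\xi$ and $N(v_\xi-z_\xi)<\rho$. Then
$$|N(v_\xi-v_\zeta)-1|<3\rho\qquad(\xi\ne\zeta). \tag{7}$$
Since $\operatorname{supp}v_\xi\subseteq[\xi,\omega_1)$, uncountably many of the $v_\xi$ form a block family.

Apply Lemma 4.1 to their supports. For $\iota=0,1$ let $a_\iota<b_\iota$ be given by part (c). Let $d_\iota$ be the vector supported on $a_\iota$ minus the vector supported on $b_\iota$.

The increasing bijection $\pi:a_0\cup b_0\to a_1\cup b_1$ carries $d_0$ to $d_1$. As the basis is spreading, $\|d_0\|=\|d_1\|$.

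Call the pairs $\{a_\iota(i),b_\iota(i)\}$ *diagonal*. They have color $\iota$, and they are exactly the pairs in $a_\iota\cup b_\iota$ with $\Delta\ge m_0$. By Lemma 4.1(a) and (b), $\pi$ preserves both $c$ and $\Delta$ on nondiagonal pairs.

**Step 3: $p_{j,n}(d_0)\le p_{j,n}(d_1)$ for all $j,n$.** Given a finite set $G$, put $G'=G\cap\operatorname{supp}d_0$. It suffices to find $\tilde G\supseteq\pi(G')$ with $|\tilde G|\le|G|$ and $W_n(\tilde G)\ge W_n(G)$. If $G$ has no 1-pairing, take $\tilde G=\pi(G')$.

Suppose that $G$ has a 1-pairing, and let $\{\alpha,\beta\}$ be one of its pairs contained in $G'$. This pair has color 1, so it is not diagonal. For any other $\gamma\in G'$,
$$\Delta(\alpha,\gamma)<\Delta(\alpha,\beta)<m_0,$$
so $\{\alpha,\gamma\}$ is not diagonal either. It follows that $\pi(\alpha)$ and $\pi(\beta)$ are mutual nearest neighbors in $\pi(G')$, and that their pair has color 1.

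Every point $\gamma\in\pi(G')$ not covered by these pairs is good. Add a partner $\gamma^*$ for it, with $c(\gamma,\gamma^*)=1$ and with $\Delta(\gamma,\gamma^*)$ larger than all values of $\Delta$ on $\pi(G')$. By (6), the added points are new and distinct, and the resulting set $\tilde G$ has a 1-pairing. Each added point corresponds to a different partner in $G\setminus G'$, so $|\tilde G|\le|G|$.

**Step 4: a definite increase in $p_{k,m}$.** Let $T_\iota$ be the set of the $2k$ coordinates where $|d_\iota|>s_2$. The sum $\Sigma=\sum_{T_\iota}|d_\iota|$ does not depend on $\iota$, and $\Sigma\ge2ks_2$.

If $|G|\le2k$ and $G\ne T_\iota$, then (P) gives $\sum_G|d_\iota|\le\Sigma-(s_2-s_1)$. By the choice of $m$,
$$W_m(G)\sum_G|d_\iota|\le\Sigma-(s_2-s_1)+\frac{2ks_3}{m}\le\Sigma .$$
Hence $p_{k,m}(d_\iota)=W_m(T_\iota)\Sigma/(2k)$.

The set $T_\iota$ is a union of diagonal pairs, which form an $\iota$-pairing of it. So $W_m(T_0)=1$ and $W_m(T_1)=1+1/m$. Therefore
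$$p_{k,m}(d_1)-p_{k,m}(d_0)\ge s_2/m .$$

Steps 2–4 give $N(d_1)-N(d_0)\ge\kappa>6\rho$. This contradicts (7). ∎
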